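# A Short Solution of the Mackey–Gleason Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunce and Wright proved that, when a von Neumann algebra $A$ has no Type $\mathrm I_2$ direct summand, every bounded finitely additive map from its projections to a Banach space extends uniquely to a bounded linear operator on $A$. We give a short proof from Gleason's Theorem for matrices and the elementary theory of projections and traces. The main observation is that the distance from a measure to the linear functionals, computed in the corner $pAp$, is itself a measure in $p$. This measure is a trace, and a Hahn decomposition shows that it is zero.

## Physical background

Suppose that the yes-no questions about a quantum system are represented by the projections of a von Neumann algebra. A statistical state then assigns probabilities to projections, additively on orthogonal pairs. Spectral integration gives an expectation to each bounded observable, and the expectations of commuting observables add. There is no evident physical reason for the expectations of noncommuting observables to add. Mackey's problem, which arose from his axioms for quantum mechanics [13], asks whether they must.

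## Introduction

Let $A$ be a von Neumann algebra, with projection lattice $\mathcal P(A)$ and selfadjoint part $A_{sa}$. Let $X$ be a complex Banach space. By an *$X$-valued measure* we mean a function $m:\mathcal P(A)\to X$ such that

(a) $m(p+q)=m(p)+m(q)$ for all orthogonal $p,q$;

(b) $m$ is bounded.

Neither positivity nor countable additivity is assumed. We shall prove the following theorem of Bunce and Wright [2, 3, 4].

**Theorem A.** *If $A$ has no Type $\mathrm I_2$ direct summand, then every $X$-valued measure on $\mathcal P(A)$ is the restriction of exactly one bounded linear operator from $A$ to $X$.*

The work lies in the scalar case.

**Theorem B.** *If $A$ has no Type $\mathrm I_2$ direct summand, then every complex-valued measure on $\mathcal P(A)$ is the restriction of a bounded linear functional on $A$.*

Gleason [8] settled the problem for positive, completely additive measures on the projections of a Hilbert space of dimension at least three; an elementary proof is in [6]. After work of Aarnes [1] and Gunson [9], Theorem B was proved for positive measures by Christensen [5] and Yeadon [16, 17]. Paszkiewicz [15] treated $\sigma$-finite factors. Bunce and Wright then removed positivity in general. Expositions are given by Maeda [14], for positive measures, and by Hamhalter [10]. The recent Jordan version of Escolano, Peralta and Villena [7] follows the same plan. In that plan, linearity is proved separately for Type $\mathrm I_n$, for properly infinite algebras and for finite algebras. The last two cases depend on dilating positive elements to projections and on estimates of approximate additivity, and the finite case is especially intricate.

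The proof below needs neither those dilations nor those estimates, and it does not pass through the theorem for positive measures. One argument covers all types. Finite and properly infinite algebras are distinguished only in a few lines of Lemma 3.2, in order to write down a trace.

The preliminary steps are known, and we prove them for completeness. The reduction in §1 and Lemma 2.1 are in [2]. Lemma 2.2 is a case of linearity on the algebra generated by two projections [2, 11], and its proof is a version of the isoclinic projection argument of [5, 14, 10]. The use of a projection at which a signed measure almost attains its supremum also occurs in [2, Lemma 3.1]. The new steps, to our knowledge, are Lemma 2.3 and the distance argument of §3.

We use Gleason's Theorem only for $n=3,4$, in the following form.

**Gleason's Theorem** [8]. *For $n\ge3$, every nonnegative measure on $\mathcal P(M_n(\mathbb C))$ is the restriction of a linear functional.*

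Besides spectral theory and polar decomposition, we need four textbook facts [12, Chapters 6 and 8]. Here $\sim$ and $\precsim$ denote Murray–von Neumann equivalence and subequivalence, and $c(p)$ is the central cover of $p$.

- **(F1)** For projections $p,q$ there is a central projection $z$ with $zp\precsim zq$ and $(1-z)q\precsim(1-z)p$.
- **(F2)** If $p$ is abelian and $c(p)\le c(q)$, then $p\precsim q$.
- **(F3)** There is a central projection $z_0$ such that $z_0A$ is finite and $1-z_0$ is the sum of two orthogonal projections, each equivalent to $1-z_0$.
- **(F4)** A finite von Neumann algebra has a centre-valued trace: a positive linear map $T$ onto the centre that fixes the centre and satisfies $T(x^*x)=T(xx^*)$.

## 1. Vector measures

If $0\le a\le1$, then, in norm,
$$a=\lim_{n\to\infty}\frac1n\sum_{k=1}^n\chi_{[k/n,\,1]}(a).\tag{1}$$
Hence the projections span a dense subspace of $A$, which gives the uniqueness in Theorem A. Splitting an element of the unit ball into four positive parts, we also see that $\|\beta\|\le4\sup_p|\beta(p)|$ for $\beta\in A^*$.

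**Lemma 1.1.** *Theorem B implies Theorem A.*

*Proof.* Let $m$ be an $X$-valued measure, bounded by $K$. For $\xi\in X^*$, let $\beta_\xi\in A^*$ extend $\xi\circ m$. By uniqueness $\xi\mapsto\beta_\xi$ is linear, and $\|\beta_\xi\|\le4K\|\xi\|$. So $(Sa)(\xi)=\beta_\xi(a)$ defines a bounded linear operator $S:A\to X^{**}$, with $Sp=m(p)$ for each projection $p$. Since $X$ is closed in $X^{**}$ and the projections have dense span, $S(A)\subset X$. ∎

## 2. Scalar measures

Taking real and imaginary parts, we need only consider real measures.

Let $\nu$ be a real measure and $C$ an abelian von Neumann subalgebra of $A$. For orthogonal projections $p_j\in C$ and real $\lambda_j$, put $\bar\nu(\sum\lambda_jp_j)=\sum\lambda_j\nu(p_j)$. This is the usual integral of a simple function, and it extends by continuity to a linear functional on $C_{sa}$. Its value at $a$ depends only on the spectral projections of $a$, and not on $C$. We obtain a function $\bar\nu:A_{sa}\to\mathbb R$ that extends $\nu$, is homogeneous, is *additive on commuting pairs*, and satisfies
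$$|\bar\nu(a)|\le2\|a\|\sup_p|\nu(p)|.\tag{2}$$
By (1), if $e$ is a projection and $0\le a\le e$, then
$$\inf_{p\le e}\nu(p)\le\bar\nu(a)\le\sup_{p\le e}\nu(p).\tag{3}$$

For the rest of §2 and in §3, $A$ has no Type $\mathrm I_2$ direct summand, $\mu$ is a fixed real measure, and $\kappa=2\sup_p|\mu(p)|$. We must show that $\bar\mu$ is additive. Its complexification is then the functional required in Theorem B.

A *copy of $M_n$* is a $*$-subalgebra of $A$ isomorphic to $M_n(\mathbb C)$; its unit need not be $1$. On such a copy, $\mu+\kappa\operatorname{Tr}$ is a nonnegative measure, where $\operatorname{Tr}$ is the unnormalized matrix trace. So, by Gleason's Theorem, $\bar\mu$ is linear on the selfadjoint part of each copy of $M_n$ with $n\ge3$.

**Lemma 2.1.** *$\bar\mu$ is linear on the selfadjoint part of each copy of $M_2$.*

*Proof.* For a partial isometry $v$ with $v^*v\perp vv^*$, let $B(v)$ be the span of $v,v^*,v^*v,vv^*$. Every copy of $M_2$ has this form. Fix $v$ and put $e=v^*v$.

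Take a maximal family of nonzero partial isometries in $eAe$ whose initial and final projections are all mutually orthogonal, and let $w$ be its strong sum. Put $g=w^*w+ww^*$ and $h=e-g$. Then $h$ is abelian. Otherwise some projection $r\le h$ has $rA(h-r)\ne0$, and polar decomposition enlarges the family.

The splitting $v=vg+vh$ writes each selfadjoint element of $B(v)$, linearly, as a sum of two orthogonal selfadjoint elements, one in $B(vg)$ and one in $B(vh)$. It therefore suffices to put each of these algebras, when nonzero, inside a copy of $M_4$ or $M_3$. Recall that $n$ nonzero partial isometries with a common initial projection and orthogonal final projections generate a copy of $M_n$.

The partial isometries $w^*w,\ w,\ vw^*w,\ vw$ generate a copy of $M_4$ containing $vg$.

For $vh$, put $k=1-h-vhv^*$ and $z=c(h)(1-c(k))$. Then $z=zh+zvhv^*$ is a central projection that is the sum of two equivalent orthogonal abelian projections. As there is no Type $\mathrm I_2$ summand, $z=0$. By (F2) there is $y$ with $y^*y=h$ and $yy^*\le k$. Now $h,\ vh,\ y$ generate a copy of $M_3$ containing $vh$. ∎

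A *symmetry* is a selfadjoint unitary. Two anticommuting symmetries of a nonzero corner of $A$ generate a copy of $M_2$.

**Lemma 2.2.** *For all symmetries $s,t$ and all projections $p,q$ in $A$,*
$$\bar\mu(s\pm t)=\bar\mu(s)\pm\bar\mu(t),\qquad\bar\mu(p\pm q)=\mu(p)\pm\mu(q).$$

*Proof.* It is enough to treat $s+t$, since we may then replace $t$ by $-t$ and take $s=2p-1$, $t=2q-1$.

Put $a=\frac12(s+t)$ and $b=\frac12(s-t)$. Then $ab=-ba$ and $a^2+b^2=1$. So $|a|$ and $|b|$ are central in the von Neumann algebra $N$ generated by $s$ and $t$. Let $z$ be the support projection of $|a||b|$. Since $(ab)^*(ab)=a^2b^2$, we have $(1-z)ab=0$, so $(1-z)s$ and $(1-z)t$ commute. It remains to treat $zs$ and $zt$. We therefore replace $N,s,t,a,b$ by their products with $z$, assume $z\neq0$, and write $1$ for $z$.

Now $a=u|a|$ and $b=v|b|$, where $u,v$ are symmetries of $N$. They anticommute, because $(uv+vu)|a||b|=0$. So $w=iuv$ is a symmetry that anticommutes with both. For selfadjoint $\alpha$ in the centre of $N$, put
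$$s_\alpha=u\cos\alpha+v\sin\alpha.$$
These are symmetries, and $s_\alpha s_\beta+s_\beta s_\alpha=2\cos(\alpha-\beta)$. We claim that
$$\bar\mu(s_\alpha)=\bar\mu(u\cos\alpha)+\bar\mu(v\sin\alpha).\tag{4}$$
With $\theta=\arccos|a|$ we have $s=s_\theta$ and $t=s_{-\theta}$. So (4) will give $\bar\mu(s)+\bar\mu(t)=2\bar\mu(u\cos\theta)=\bar\mu(s+t)$, as required.

If $\alpha$ has finite spectrum, (4) follows by applying Lemma 2.1 to the pair $uz_j,vz_j$ for each minimal spectral projection $z_j$ of $\alpha$, and adding. The right side of (4) is norm continuous in $\alpha$, by (2) and additivity on commuting pairs. It only remains to show that the left side is continuous.

Suppose that $\|\alpha-\beta\|\le2\varepsilon$, where $0<\varepsilon<\pi/2$. Put
$$\rho=\cos\varepsilon\,\Big(\cos\frac{\alpha-\beta}2\Big)^{-1},\qquad r=\rho\,s_{(\alpha+\beta)/2}+(1-\rho^2)^{1/2}w.$$
Then $\rho$ is central, $0\le\rho\le1$, and $r$ is a symmetry. For $x=s_\alpha$ and for $x=s_\beta$ we have $rx+xr=2\cos\varepsilon$. So $(r-x\cos\varepsilon)/\sin\varepsilon$ is a symmetry anticommuting with $x$, and hence $r$ and $x$ lie in a copy of $M_2$. Also $(r-x)^2=2-2\cos\varepsilon\le\varepsilon^2$. By Lemma 2.1 and (2),
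$$|\bar\mu(r)-\bar\mu(x)|=|\bar\mu(r-x)|\le\kappa\varepsilon.$$
Thus $|\bar\mu(s_\alpha)-\bar\mu(s_\beta)|\le2\kappa\varepsilon$, and (4) follows. ∎

The next lemma passes from pairs of symmetries to a whole off-diagonal corner. The idea is that the average of two nearby symmetries is a symmetry up to an error of second order.

**Lemma 2.3.** *Let $s\in A$ be a symmetry. Then $\bar\mu$ is linear on $\{x\in A_{sa}:xs=-sx\}$.*

*Proof.* We first note that, for any symmetry $r$ and any $a\in A_{sa}$,
$$|\bar\mu(a)-\bar\mu(r)|\le3\kappa\|a-r\|.\tag{5}$$
Indeed, the spectrum of $a$ lies within $\eta=\|a-r\|$ of $\{-1,1\}$. So the symmetry $r'=2\chi_{[0,\infty)}(a)-1$ commutes with $a$ and satisfies $\|a-r'\|\le\eta$ and $\|r'-r\|\le2\eta$. By Lemma 2.2, $\bar\mu(a)-\bar\mu(r)=\bar\mu(a-r')+\bar\mu(r'-r)$, which gives (5).

For selfadjoint $x$ anticommuting with $s$, with $\|x\|\le1$, put
$$\sigma(x)=x+s(1-x^2)^{1/2}.$$
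Since $x^2$ commutes with $s$, this is a symmetry, and $\sigma(x)=s+x+O(\|x\|^2)$. Apply Lemma 2.2 to $\sigma(x)\pm\sigma(-x)$, add the two equations, and use (5). This gives
$$\bar\mu(\sigma(x))=\bar\mu(x)+\bar\mu\big(s(1-x^2)^{1/2}\big)=\bar\mu(s)+\bar\mu(x)+O(\|x\|^2).\tag{6}$$

Now let $x,y\in A_{sa}$ anticommute with $s$, and let $\lambda\downarrow0$. The average of $\sigma(\lambda x)$ and $\sigma(\lambda y)$ differs from the symmetry $\sigma(\lambda(x+y)/2)$ by $O(\lambda^2)$. By Lemma 2.2 and (5),
$$\bar\mu(\sigma(\lambda x))+\bar\mu(\sigma(\lambda y))=2\bar\mu\big(\sigma(\lambda(x+y)/2)\big)+O(\lambda^2).$$
Substituting (6), we get $\lambda\bar\mu(x)+\lambda\bar\mu(y)=\lambda\bar\mu(x+y)+O(\lambda^2)$. Divide by $\lambda$ and pass to the limit. ∎

Let $e$ be a projection and $s=2e-1$. For $a\in A_{sa}$, the element $a-sas$ anticommutes with $s$. So, by Lemma 2.3,
$$\ell_e(a)=\tfrac12\bar\mu(a-sas)$$
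is a bounded *linear* functional on $A_{sa}$. For a projection $p$, apply Lemma 2.2 to $p\pm sps$. Since $\frac12(p+sps)=epe+(1-e)p(1-e)$, we obtain
$$\mu(sps)=\mu(p)-2\ell_e(p),\tag{7}$$
$$\mu(p)=\bar\mu(epe)+\bar\mu\big((1-e)p(1-e)\big)+\ell_e(p).\tag{8}$$
These two identities are all that we shall need from the lemmas of this section.

## 3. Distance from linearity

Let $\mathcal L$ be the space of bounded real-linear functionals on $A_{sa}$. Each $L\in\mathcal L$ restricts to a measure, and $\overline{\mu-L}=\bar\mu-L$. For a real measure $\nu$ and a projection $p$, define the oscillation of $\nu$ below $p$ by
$$\omega_p(\nu)=\sup\{\nu(q)-\nu(r):q,r\in\mathcal P(A),\ q,r\le p\}.$$
Adding subprojections shows that
$$\omega_e(\nu)+\omega_f(\nu)\le\omega_{e+f}(\nu)\qquad\text{when }ef=0.\tag{9}$$
We define
$$d(p)=\inf_{L\in\mathcal L}\omega_p(\mu-L).$$
Clearly $0\le d(p)\le\kappa$. Our aim is to prove that $d(1)=0$.

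**Lemma 3.1.** *The function $d$ is a measure, and $d(p)=d(q)$ whenever $p$ and $q$ are orthogonal and equivalent.*

*Proof.* Let $ef=0$. By (9), $d(e)+d(f)\le d(e+f)$. For the reverse inequality, take $L_1,L_2\in\mathcal L$ and define $L\in\mathcal L$ by
$$L(a)=L_1(eae)+L_2(faf)+\ell_e(a).$$
For a projection $p\le e+f$ we have $(1-e)p(1-e)=fpf$, so (8) gives
$$(\mu-L)(p)=(\bar\mu-L_1)(epe)+(\bar\mu-L_2)(fpf).$$
By (3), as $p$ varies, the two terms on the right stay in intervals of lengths $\omega_e(\mu-L_1)$ and $\omega_f(\mu-L_2)$. So $\omega_{e+f}(\mu-L)$ is at most the sum of these lengths. Taking infima, $d(e+f)\le d(e)+d(f)$.

Next let $s=2e-1$ be any symmetry. Given $L\in\mathcal L$, put $L'(a)=L(sas)+2\ell_e(a)$. By (7), $(\mu-L)(sqs)=(\mu-L')(q)$ for every projection $q$. Hence $\omega_{sps}(\mu-L)=\omega_p(\mu-L')\ge d(p)$, and so $d(sps)\ge d(p)$. Replacing $p$ by $sps$ gives equality.

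Finally, if $p=v^*v$ and $q=vv^*$ are orthogonal, then $s=v+v^*+1-p-q$ is a symmetry with $sps=q$. ∎

**Lemma 3.2.** *The measure $d$ is the restriction of some $\tau\in\mathcal L$.*

*Proof.* Take $z_0$ as in (F3), and write $1-z_0=e+f$ with $e\sim f\sim1-z_0$. Since $f\sim1-z_0$, we may also write $f=f_1+f_2$ with $f_1\sim f_2\sim e$. By Lemma 3.1, $d(e)=d(f)=d(f_1)+d(f_2)=2d(e)$. Hence $d(1-z_0)=0$ and, as $d\ge0$, $d$ vanishes below $1-z_0$.

Let $T$ be the centre-valued trace of $z_0A$, and put $\tau(a)=\bar d(T(z_0a))$. Since $\bar d$ is linear on the centre, $\tau\in\mathcal L$. The measure $\nu=d-\tau$ vanishes on central projections and takes equal values on orthogonal equivalent projections. We show that $\nu=0$.

Let $p$ be a projection. By (F1) there are a central projection $z$ and projections $q_1,q_2$ with
$$zp\sim q_1\le z(1-p),\qquad(1-z)(1-p)\sim q_2\le(1-z)p.$$
Then $\nu(q_1)=\nu(zp)$ and, because $\nu(1-z)=0$, $\nu(q_2)=-\nu((1-z)p)$. So the projection $p+q_1-q_2$ has $\nu$-measure $2\nu(p)$. Thus every value of $\nu$ can be doubled. Since $\nu$ is bounded, it is zero. ∎

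We can now finish. If $L$ is an almost best approximation to $\mu$, then $\mu-L$ must be close to $d$ where it is positive, and close to $-d$ where it is negative. But $d$ is linear, and so can be absorbed into $L$.

*Proof of Theorem B.* Let $\varepsilon>0$. Choose $L\in\mathcal L$ such that $\nu=\mu-L$ satisfies $\omega_1(\nu)<d(1)+\varepsilon$. For every projection $p$, (9) and the additivity of $d$ give
$$d(p)\le\omega_p(\nu)\le\omega_1(\nu)-d(1-p)<d(p)+\varepsilon.\tag{10}$$
Choose a projection $e$ with $\nu(e)>\sup\nu-\varepsilon$. Comparing $\nu(e)$ with $\nu(e-q)$ and $\nu(e+q)$, we find that
$$\nu(q)>-\varepsilon\quad\text{for }q\le e,\qquad\nu(q)<\varepsilon\quad\text{for }q\le1-e.$$

Let $p\le e$. For $q,r\le p$,
$$\nu(q)-\nu(r)=\nu(p)-\nu(p-q)-\nu(r)<\nu(p)+2\varepsilon.$$
So $\nu(p)\le\omega_p(\nu)\le\nu(p)+2\varepsilon$. Together with (10), this gives
$$-2\varepsilon\le\nu(p)-d(p)\le\varepsilon\qquad(p\le e).$$
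By Lemma 3.2, $\nu-d$ is the measure $\mu-(L+\tau)$. The definition of $d$ therefore yields
$$d(e)\le\omega_e\big(\mu-(L+\tau)\big)\le3\varepsilon.$$
Since $\omega_p(-\nu)=\omega_p(\nu)$, the same argument applies to $-\nu$ below $1-e$, and yields
$$d(1-e)\le\omega_{1-e}\big(\mu-(L-\tau)\big)\le3\varepsilon.$$
Thus $d(1)\le6\varepsilon$ for every $\varepsilon>0$, and so $d(1)=0$.

Hence there are $L_n\in\mathcal L$ with $\sup_p|\mu(p)-L_n(p)|\le\omega_1(\mu-L_n)\to0$. By (2), applied to $\mu-L_n$, we have $L_n(a)\to\bar\mu(a)$ for each $a\in A_{sa}$. So $\bar\mu$ is linear, and it is bounded by (2). This proves Theorem B and, by Lemma 1.1, Theorem A. ∎

## 4. A corollary and an open problem

The hypothesis on Type $\mathrm I_2$ summands, and Gleason's Theorem, were used only to obtain Lemma 2.1. So the same proof gives the following.

**Corollary.** *Let $A$ be any von Neumann algebra. A real measure on $\mathcal P(A)$ extends to a bounded linear functional on $A$ if and only if its restriction to each copy of $M_2$ extends linearly to that copy.*

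Theorem A also holds for JBW$^*$-algebras without Type $\mathrm I_2$ summand [7], by a long argument. Lemma 2.3 and §3 are phrased largely in terms of symmetries and compressions, which make sense in that setting. Lemma 2.2, however, uses the third symmetry $iuv$, which need not belong to a Jordan algebra containing $u$ and $v$.

**Problem.** Can the distance argument be adapted to give a comparably short proof for all JBW$^*$-algebras without Type $\mathrm I_2$ summand?

## References

1. J. F. Aarnes, *Quasi-states on $C^*$-algebras*, Trans. Amer. Math. Soc. **149** (1970), 601–625.
2. L. J. Bunce and J. D. M. Wright, *The Mackey–Gleason problem*, Bull. Amer. Math. Soc. **26** (1992), 288–293.
3. L. J. Bunce and J. D. M. Wright, *Complex measures on projections in von Neumann algebras*, J. London Math. Soc. (2) **46** (1992), 269–279.
4. L. J. Bunce and J. D. M. Wright, *The Mackey–Gleason problem for vector measures on projections in von Neumann algebras*, J. London Math. Soc. (2) **49** (1994), 133–149.
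5. E. Christensen, *Measures on projections and physical states*, Comm. Math. Phys. **86** (1982), 529–538.
6. R. Cooke, M. Keane and W. Moran, *An elementary proof of Gleason's theorem*, Math. Proc. Cambridge Philos. Soc. **98** (1985), 117–128.
7. G. M. Escolano, A. M. Peralta and A. R. Villena, *The Mackey–Gleason–Bunce–Wright problem for vector-valued measures on projections in a JBW$^*$-algebra*, arXiv:2509.03213.
8. A. M. Gleason, *Measures on the closed subspaces of a Hilbert space*, J. Math. Mech. **6** (1957), 885–893.
9. J. Gunson, *Physical states on quantum logics I*, Ann. Inst. H. Poincaré Sect. A **17** (1972), 295–311.
10. J. Hamhalter, *Quantum Measure Theory*, Kluwer, Dordrecht, 2003.
11. J. Hamhalter, *Dye's theorem and Gleason's theorem for $AW^*$-algebras*, arXiv:1408.4597.
12. R. V. Kadison and J. R. Ringrose, *Fundamentals of the Theory of Operator Algebras*, Vol. II, Academic Press, 1986.
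13. G. W. Mackey, *Mathematical Foundations of Quantum Mechanics*, Benjamin, New York, 1963.
14. S. Maeda, *Probability measures on projections in von Neumann algebras*, Rev. Math. Phys. **1** (1989), 235–290.
15. A. Paszkiewicz, *Measures on projections in $W^*$-factors*, J. Funct. Anal. **62** (1985), 87–117.
16. F. J. Yeadon, *Measures on projections in $W^*$-algebras of type $\mathrm{II}_1$*, Bull. London Math. Soc. **15** (1983), 139–145.
17. F. J. Yeadon, *Finitely additive measures on projections in finite $W^*$-algebras*, Bull. London Math. Soc. **16** (1984), 145–150.
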